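\documentclass[12pt, reqno]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ann}{Ann}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\odd}{\mathrm{odd}}

\title{Fibrations and higher products: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

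\maketitle

\begin{abstract}
Gorokhovsky and Xie described, in terms of Maurer-Cartan higher products, the
cohomology classes of a commutative differential graded algebra that become zero
in some fibration with fiber of finite cohomological dimension. We give a short,
self-contained proof of their theorem. One inclusion is a parity argument. For the
other, the higher product is read off from the differential of the given fibration.
\end{abstract}

\section{Introduction}

Which rational cohomology classes of a space can be made to vanish by pulling back
to a fibration whose fiber has finite cohomological dimension? In positive even
degrees all of them can, by means of fibrations with odd spheres as fibers, so the
question concerns odd degrees. We study its algebraic form, in which the space is
a connected commutative differential graded algebra (DGA) $A$. The classes in
question form a subset $\ann(A)$ of $H^\bullet(A)$.

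Gorokhovsky, Sullivan and Xie \cite{GSX} established two facts about this problem.
\begin{enumerate}[$(1)$]
\item By adjoining generators of odd degree to $A$, one can obtain a DGA $TA$ with
no cohomology in positive even degrees.
\item If the base of a fibration has no cohomology in positive even degrees, and
the fiber has finite cohomological dimension, then the cohomology of the base
injects into that of the total algebra.
\end{enumerate}
Gorokhovsky and Xie \cite{GX} then introduced Maurer-Cartan (MC) higher products.
These generalize Massey products and are attached to central extensions of
nilpotent differential graded Lie algebras (DGLAs). Their main result, restated
below as Theorem \ref{thm:main}, is the following.

\begin{theorem}[{\cite{GX}}]
For a connected commutative DGA $A$, the set $\ann(A)$ is, in each degree, the sum
of the positive even degree cohomology and the set of MC higher products.
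\end{theorem}

The proof in \cite{GX} is the only one we know of. It uses the formality of $TA$
and statement $(2)$, both of which are obtained in \cite{GSX} from minimal models
and Koszul duality. It also uses the equivalence theorem for Maurer-Cartan moduli
\cite{GM88, SS}, and an induction that builds a new DGLA for each sphere in a tower
of fibrations. The proof given here needs none of these. It consists of two
arguments.

First, suppose that an odd cocycle $c$ equals $dy$ in a fibration. The identity
$d(y^n)=nc\,y^{n-1}$, for a suitable $n$, yields a triangular matrix over $A$ whose
curvature has leading term $c$. This exhibits $[c]$ as an MC higher product in one
step, whatever the fiber. Second, over a DGA with no cohomology in positive even
degrees, a defining system can be gauge transformed so that all its coefficients
are odd. Its product then vanishes for reasons of parity. Statement $(2)$ comes out
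as a consequence.

Several of the ingredients are borrowed. The construction of $TA$ is that of
\cite[Theorem 3.3]{GSX}. The use of the first power of $y$ that is exact on the
fiber is taken from \cite[Theorem 5.7]{GSX}, where the base is a single odd sphere;
arguments of this type go back to Gottlieb \cite{Go}. Triangular matrices and their
curvature are the usual language for Massey products \cite{May, BT}. Our gauge is
the Kuranishi gauge of deformation theory, cf.\ \cite{GM90}. The parity argument
takes the place of the theorem of Baues \cite{Ba} and Halperin-Stasheff \cite{HS}
on spaces with only odd cohomology. Everything we use is proved below.

Section \ref{sec:prelim} fixes conventions for fibrations and DGLAs. Section
\ref{sec:mcp} defines MC higher products and gives one criterion for their
vanishing and one for recognizing them. Section \ref{sec:main} contains the proof
of the theorem.

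\section{Preliminaries}\label{sec:prelim}

\subsection{Algebraic fibrations}

We work over $\Q$. A commutative DGA $A$ is graded in nonnegative degrees, and
$A^+=\bigoplus_{i>0}A^i$. As in \cite{GSX}, $A$ is \emph{connected} if $A^0=\Q$.
The free graded commutative algebra on $V$ is denoted by $\Lambda V$.

\begin{definition}
Let $A$ be connected. An inclusion of commutative DGAs
$A\hookrightarrow A\otimes\Lambda V$ is an \emph{algebraic fibration} if $V$ lies in
positive degrees and is the union of graded subspaces
$0=V(-1)\subseteq V(0)\subseteq V(1)\subseteq\cdots$ with
$dV(n)\subseteq A\otimes\Lambda V(n-1)$. Its \emph{fiber} $(\Lambda V,\bar d)$ is the
quotient by $A^+\otimes\Lambda V$. The fiber has \emph{finite cohomological
dimension} if its cohomology is zero in all large degrees.

If $V$ lies in odd degrees, we speak of an \emph{iterated odd spherical fibration},
and of a \emph{finitely iterated} one if also $\dim V<\infty$. In the last case the
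fiber is a finite-dimensional exterior algebra.
\end{definition}

\begin{lemma}\label{lm:finite}
Any finite subset $S$ of an algebraic fibration $A\otimes\Lambda V$ is contained in
$A\otimes\Lambda(v_1,\dots,v_s)$ for some linearly independent homogeneous
$v_i\in V$ with $dv_i\in A\otimes\Lambda(v_1,\dots,v_{i-1})$.
\end{lemma}

\begin{proof}
Choose a homogeneous basis of $V(0)$, extend it to $V(1)$, and so on. Take the basis
vectors that occur in $S$, then those that occur in their differentials, and repeat.
Each round produces finitely many vectors and lowers the largest filtration level,
so the process stops. List the vectors obtained by increasing level.
\end{proof}

\begin{lemma}\label{lm:TA}
Every connected $A$ admits an iterated odd spherical fibration
$A\hookrightarrow TA$ with $H^{2k}(TA)=0$ for all $k>0$.
\end{lemma}

\begin{proof}
Put $T_0=A$ and $T_{j+1}=T_j\otimes\Lambda W_j$, where $W_j$ lies in odd degrees and
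$d$ maps $W_j^{2k-1}$ isomorphically onto the cocycles in $T_j^{2k}$, for all $k>0$.
Take $TA=\bigcup_j T_j$.
\end{proof}

\subsection{Maurer-Cartan equation}

The \emph{curvature} of an element $\alpha$ of degree $1$ in a DGLA $\g$ is
\[
F(\alpha)=d\alpha+\tfrac12[\alpha,\alpha],
\]
and the Maurer-Cartan equation is $F(\alpha)=0$. Adjoin to $\g$ an element $\delta$
of degree $1$ with $[\delta,\delta]=0$ and $[\delta,x]=dx$. Then
$F(\alpha)=\frac12[\delta+\alpha,\delta+\alpha]$, and the Jacobi identity gives the
Bianchi identity $dF(\alpha)+[\alpha,F(\alpha)]=0$.

If $\g$ is nilpotent and $X\in\g^0$, the automorphism $e^{\ad X}$ sends
$\delta+\alpha$ to $\delta+\alpha^X$, where
\begin{equation}\label{eq:gauge}
\alpha^X=\alpha-\sum_{i\ge0}\frac{(\ad X)^i}{(i+1)!}\bigl(dX+[\alpha,X]\bigr)
\end{equation}
is the \emph{gauge transform} of $\alpha$. Hence $F(\alpha^X)=e^{\ad X}F(\alpha)$.
In particular, a central curvature is not changed by gauge transformations.

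For a commutative DGA $A$, the tensor product $A\otimes\g$ is a DGLA with bracket
$[a\otimes x,b\otimes x']=(-1)^{|x||b|}ab\otimes[x,x']$ and differential $d=d'+d''$,
where
\[
d'(a\otimes x)=da\otimes x,\qquad d''(a\otimes x)=(-1)^{|a|}a\otimes dx .
\]

\begin{example}\label{ex:end}
Let $(U,\partial)$ be a finite-dimensional complex. Then $\End U$ is a DGLA with
differential $[\partial,\cdot\,]$. With the Koszul sign rule, $A\otimes\End U$ is the
space of $A$-linear operators on $A\otimes U$. Its bracket is the graded commutator,
and its differential is the commutator with $D_0=d\otimes1+1\otimes\partial$.
Therefore $F(\theta)=(D_0+\theta)^2$ for every $\theta$ of degree $1$.
\end{example}

\section{MC higher products}\label{sec:mcp}

We recall the construction of \cite[Section 3]{GX}.

\begin{definition}
An \emph{MC-product data} $\lambda$ is a central extension
$0\to\Q z\to\tL\to L\to0$ of nilpotent DGLAs in nonpositive degrees, where $z$ is
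homogeneous, $dz=0$ and $z\notin d\tL$. A solution of the Maurer-Cartan equation in
$A^+\otimes L$ is called a \emph{defining system}.
\end{definition}

The lifts of defining systems to $(A^+\otimes\tL)^1$ are exactly the elements
$\alpha$ satisfying
\begin{equation}\label{eq:product}
F(\alpha)=c\otimes z\qquad\text{for some } c\in A^{2-|z|}.
\end{equation}
The Bianchi identity shows that $dc=0$. Adding $b\otimes z$ to the lift adds $db$ to
$c$, so $[c]$ depends only on the defining system.

\begin{definition}
The classes $[c]$ arising from \eqref{eq:product} are the \emph{MC higher products}
of type $\lambda$. They form a subset $MP_\lambda(A)\subseteq H^{2-|z|}(A)$.
\end{definition}

MC higher products have degree at least $2$, and a morphism $A\to B$ carries
$MP_\lambda(A)$ into $MP_\lambda(B)$.

\begin{proposition}\label{prop:vanish}
Let $B$ be a commutative DGA with $H^{2k}(B)=0$ for all $k>0$. Then every MC higher
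product in $H^\bullet(B)$ is zero.
\end{proposition}

\begin{proof}
Suppose that $F(\alpha)=c\otimes z$ with $\alpha\in(B^+\otimes\tL)^1$ and $[c]\ne0$.
Then $c$ and $z$ have odd degree. Choose a graded decomposition
\[
B^+=C\oplus dB^+\qquad\text{with } c\in C .
\]
We have $dB^+=dC$, and the hypothesis on $B$ implies that $d$ is injective on
$C^{\even}$. Let $\Gamma_1=\tL$ and $\Gamma_{k+1}=[\tL,\Gamma_k]$, so that
$\Gamma_k=0$ for large $k$.

We first move $\alpha$ into $C\otimes\tL$. Assume that
$\alpha\in C\otimes\tL+B^+\otimes\Gamma_k$, as is the case for $k=1$. Then
$\alpha=\alpha_0+d'X$ with $\alpha_0\in C\otimes\tL$ and $X\in(C\otimes\Gamma_k)^0$.
By \eqref{eq:gauge},
\[
\alpha^X\equiv\alpha-dX=\alpha_0-d''X \pmod{B^+\otimes\Gamma_{k+1}},
\]
and the right side lies in $C\otimes\tL$. The curvature of $\alpha^X$ is still
$c\otimes z$. After finitely many such steps we have $\alpha\in C\otimes\tL$.

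Now write $\alpha=\beta+\gamma$ with $\beta\in C^{\odd}\otimes\tL^{\even}$ and
$\gamma\in C^{\even}\otimes\tL^{\odd}$. The component of the equation
$F(\alpha)=c\otimes z$ in $B^{\odd}\otimes\tL^{\odd}$ is
\begin{equation}\label{eq:odd}
d'\gamma+d''\beta+[\beta,\gamma]=c\otimes z .
\end{equation}
Let $P$ be the projection of $B^+$ onto $dB^+$ along $C$. Applying $P\otimes1$ to
\eqref{eq:odd} gives
\[
d'\gamma=-(P\otimes1)[\beta,\gamma].
\]
So if $\gamma\in C^{\even}\otimes\Gamma_k$, then $d'\gamma\in B^+\otimes\Gamma_{k+1}$.
Since $d$ is injective on $C^{\even}$, this forces
$\gamma\in C^{\even}\otimes\Gamma_{k+1}$. By induction $\gamma=0$. Equation
\eqref{eq:odd} now reads $c\otimes z=d''\beta$, which contradicts $z\notin d\tL$.
\end{proof}

The next lemma shows that, to produce an MC higher product, it is enough to control
the leading term of a curvature.

\begin{lemma}\label{lm:recognize}
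Let $\g$ be a finite-dimensional nilpotent DGLA, let $q<0$, and let $z\in\g^q$ with
$z\notin d\g$. Suppose that $\theta\in(A^+\otimes\g)^1$ and a cocycle $c\in A^{2-q}$
satisfy
\[
F(\theta)\equiv c\otimes z\pmod{A\otimes\g^{<q}} .
\]
Then $[c]$ is an MC higher product. The DGLA $\tL$ can be chosen finite-dimensional
and zero in degrees below $q$.
\end{lemma}

\begin{proof}
Write $\theta=\sum_{i\ge1}\theta_i$ with $\theta_i\in A^i\otimes\g^{1-i}$. The
component of $F(\theta)$ in $A^1\otimes\g^1$ is $d''\theta_1$, and it is zero by
hypothesis. Thus $\theta\in A^+\otimes\h$, where $\h$ is the subDGLA
$\g^{<0}\oplus(\g^0\cap\Ker d)$.

The subspace $\h^{<q}\oplus d\h^{q-1}$ is a differential graded ideal of $\h$,
because $[x,dx']=d[x,x']$ for $x\in\h^0$. It does not contain $z$. Enlarge it to a
differential graded ideal $I$ which is maximal among those not containing $z$, and
put $\tL=\h/I$. We keep the name $z$ for its image, which is nonzero and lies in
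every nonzero differential graded ideal of $\tL$.

The center of the nilpotent DGLA $\tL$ is nonzero and stable under $d$, so it
contains a nonzero homogeneous cocycle. The line spanned by this cocycle is a
differential graded ideal, and hence equals $\Q z$. Thus $z$ is central and closed.
It is not exact, since $\tL^{q-1}=0$. So $\Q z\to\tL\to\tL/\Q z$ is an MC-product
data, and the image of $\theta$ in $A^+\otimes\tL$ has curvature exactly $c\otimes z$.
\end{proof}

\section{Main theorem}\label{sec:main}

\begin{definition}
For a connected commutative DGA $A$, a class $a\in H^\bullet(A)$ belongs to $\ann(A)$
if it maps to zero in $H^\bullet(A\otimes\Lambda V)$ for some algebraic fibration
whose fiber has finite cohomological dimension.
\end{definition}

\begin{theorem}\label{thm:main}
Let $A$ be a connected commutative DGA. In each degree,
\[
\ann(A)=\bigoplus_{k>0}H^{2k}(A)+\bigcup_\lambda MP_\lambda(A),
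\]
the union being taken over all MC-product data. More precisely, the following
conditions on a class $a=\sum_p a_p$, with $a_p\in H^p(A)$, are equivalent:
\begin{enumerate}[$(1)$]
\item $a\in\ann(A)$;
\item $a_0=a_1=0$, and $a_p$ is an MC higher product for every odd $p\ge3$;
\item $a$ is a finite sum of classes of positive even degree and MC higher products;
\item $a$ maps to zero in a finitely iterated odd spherical fibration over $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $(2)\Rightarrow(3)$ and $(4)\Rightarrow(1)$ are immediate.

Assume $(3)$. By Lemma \ref{lm:TA} and Proposition \ref{prop:vanish}, every summand
of $a$ maps to zero in $H^\bullet(TA)$. So a cocycle representing $a$ has a primitive
in $TA$. By Lemma \ref{lm:finite}, this primitive lies in a finitely iterated odd
spherical fibration over $A$. This proves $(4)$.

Assume $(1)$. A fibration $A\otimes\Lambda V$ that kills $a$ kills each $a_p$. Since
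$(A\otimes\Lambda V)^0=\Q$, there are no nonzero coboundaries in degrees $0$ and $1$,
and so $a_0=a_1=0$. The rest of $(2)$ is Proposition \ref{prop:key} below.
\end{proof}

\begin{remark}
An MC higher product is homogeneous, so the displayed formula has to be read one
degree at a time, as is done implicitly in \cite{GX}. For instance, let
$A=\Lambda(x_1,\dots,x_5)$ with $|x_i|=1$ and $d=0$. The class
$x_1x_2x_3+x_1x_2x_3x_4x_5$ is killed by adjoining $t$ with $dt=x_1x_2$, and it has
nonzero components in two odd degrees.
\end{remark}

It remains to obtain a higher product from a fibration.

\begin{proposition}\label{prop:key}
Let $A\hookrightarrow A\otimes\Lambda V$ be an algebraic fibration whose fiber has
finite cohomological dimension. Let $c\in A$ be a cocycle of odd degree $p\ge3$ which
is exact in $A\otimes\Lambda V$. Then $[c]$ is an MC higher product.
\end{proposition}

\begin{proof}
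Write $c=dy$ with $|y|=p-1$. The image $\bar y$ of $y$ in the fiber is a cocycle of
positive even degree, so some power of it is exact. Let $n\ge1$ be minimal such that
$\bar y^{\,n}=\bar dw$ for some $w\in\Lambda V$, which we take of degree $n(p-1)-1$.
Then $\bar y^{\,n-1}$ is not exact in the fiber; for $n=1$ this is the element $1$.
The element $u=\frac1n\bigl(y^n-d(1\otimes w)\bigr)$ satisfies
\begin{equation}\label{eq:u}
u\in A^+\otimes\Lambda V,\qquad du=c\,y^{n-1}.
\end{equation}

We next pass to a finite-dimensional part of the fiber. By Lemma \ref{lm:finite},
$u$ and $y^{n-1}$ lie in $A\otimes\Lambda(v_1,\dots,v_s)$, where
$dv_i\in A\otimes\Lambda(v_1,\dots,v_{i-1})$. Give $v_1,\dots,v_s$ positive integer
weights, and give a monomial in them the sum of the weights of its factors. Choose
the weights successively, so that $v_i$ is heavier than every monomial occurring in
$dv_i$. By the Leibniz rule, $d$ then sends each monomial to an $A$-linear combination
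of lighter ones. Let $U\subseteq\Lambda V$ be the span of the monomials of weight at
most $N$, with $N$ so large that $u,y^{n-1}\in A\otimes U$. The space $U$ is
finite-dimensional, and $A\otimes U$ is stable under $d$.

Let $U'=U\oplus\Q e$, where $e$ is a new basis vector of degree $n(p-1)-1$ and weight
$N+1$. Extend $d$ from $A\otimes U$ to an operator $D$ on $A\otimes U'$ by the Leibniz
rule and
\[
De=u .
\]
Extend $\bar d$ from $U$ to a differential $\partial$ on $U'$ by $\partial e=0$. Let
$\g\subseteq\End U'$ consist of the operators that send every basis vector to a
combination of lighter ones. It is a finite-dimensional nilpotent graded Lie algebra
containing $\partial$, hence a DGLA with differential $[\partial,\cdot\,]$. Because
$u\in A^+\otimes U$, the operator $D$ reduces to $\partial$ modulo $A^+$. Thus
\[
D=d\otimes1+1\otimes\partial+\theta\qquad\text{with }\theta\in(A^+\otimes\g)^1 .
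\]
By Example \ref{ex:end} and \eqref{eq:u}, the curvature $F(\theta)=D^2$ is zero on $U$
and sends $e$ to $c\,y^{n-1}$.

Define $z\in\g$ by $z(U)=0$ and $z(e)=\bar y^{\,n-1}$. Its degree is $q=2-p<0$. Since
$y^{n-1}-1\otimes\bar y^{\,n-1}\in A^+\otimes U$, we get
\[
F(\theta)-c\otimes z\in(A^{>p}\otimes\g)^2\subseteq A\otimes\g^{<q}.
\]
Finally, $z$ is not exact in $\g$. Indeed, if $z=[\partial,\varphi]$ with
$\varphi\in\g$, then $\varphi(e)\in U$, and evaluating on $e$ gives
$\bar y^{\,n-1}=\bar d\varphi(e)$, contrary to the choice of $n$. Lemma
\ref{lm:recognize} now shows that $[c]$ is an MC higher product.
\end{proof}

\begin{remark}
The injectivity theorem \cite[Theorem 5.8]{GSX} follows as well. Let $B$ be connected
with $H^{2k}(B)=0$ for $0<2k\le2m$, and let $a\in\ann(B)$ have odd degree $p$ with
$3\le p\le2m+1$. The proof above realizes $a$ as an MC higher product with $\tL$ zero
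in degrees below $2-p$. Then $(B^+\otimes\tL)^1\subseteq B^{\le p-1}\otimes\tL$, so
the proof of Proposition \ref{prop:vanish} needs $d$ to be injective on $C^{2k}$ only
for $2k\le p-1$. Hence $a=0$, and $\ann(B)$ vanishes in all degrees up to $2m+1$.
\end{remark}

\end{document}
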